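# R-link derivatives from a single sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Zupan proved that a knot is handle-ribbon in a homotopy 4-ball if and only if it has an R-link derivative. We give a short, direct proof. If $K$ is a component of an R-link $J$, we tube one 2-sphere in the zero-surgery on $J$ and obtain a Seifert surface for $K$. The meridians of the tubes form a derivative, and they are parallel copies of the components of $J$.

## 1. Introduction

All manifolds are smooth and orientable, and corners are rounded. A *homotopy 4-ball* is a compact contractible 4-manifold with boundary $S^3$. We use the definitions of [MZ].

- A knot $K\subset S^3$ is *handle-ribbon* in a homotopy 4-ball $B$ if it bounds a properly embedded disk in $B$ whose exterior can be built from handles of index at most 2.
- An $n$-component link $J\subset S^3$ is an *R-link* if its zero-surgery $Y_J$ is diffeomorphic to $\#^n(S^1\times S^2)$.
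- A *derivative* of $K$ is a $g$-component link $L$ on a genus $g$ Seifert surface $F$ for $K$, such that $F-L$ is connected and planar and $\operatorname{lk}(L_i,L_j^+)=0$ for all $i,j$. Here $L_j^+$ is the push-off of $L_j$ from $F$.

To keep track of the ball, we say that a link $J$ *presents* $B$ if $B$ is obtained from a collar $S^3\times I$ of its boundary by attaching 2-handles along $J$, then 3-handles and one 4-handle. In the notation of [MZ], this means $B=B_J$. The links that present homotopy 4-balls are exactly the R-links (Lemma 3).

**Theorem 1** (Miller–Zupan [MZ, Theorem 1.3]). *A knot $K$ is handle-ribbon in a homotopy 4-ball if and only if it has an R-link derivative. More precisely, $K$ is handle-ribbon in a given homotopy 4-ball $B$ if and only if it has a derivative that presents $B$.*

### Previous work

Theorem 1 parallels the fact that a knot is ribbon if and only if it has an unlink derivative; see Cochran and Davis [CD]. The only earlier proof of Theorem 1 that I know is the one in [MZ]. Breen and Zupan [BZ] have since adapted the approach of that paper to contact topology.

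The substance of the theorem is that a component $K$ of an R-link has an R-link derivative. Miller and Zupan prove this in four stages.

1. They add tubes and tori to a Seifert surface for $K$ until it contains the other components of the link.
2. They take a maximal system of curves on this surface within a stable handleslide class, and show that it cuts the surface into planar pieces. This uses the compressibility of closed surfaces of positive genus in $\#^n(S^1\times S^2)$, a consequence of the Loop Theorem. It also uses a lemma converting isotopies in the surgered manifold into handleslides.
3. They slide the curves over one another to reduce the system to a derivative.
4. They slide $K$ off the resulting R-link and delete it, cancelling an $S^1\times S^2$ summand.

### What is new

We replace these four stages by one construction, which also identifies the derivative. A *parallel* of a link $J$ is a link obtained, up to isotopy, by replacing each component of $J$ with one or more zero-framed parallel copies.

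**Theorem 2.** *Every component of an R-link $J$ has a derivative that is a parallel of $J$.*

In [MZ] the derivative is identified only up to stable handleslide equivalence. The proof of Theorem 2 needs no Loop Theorem, no maximality argument, no slides of 2-handles and no cancellation of summands. Its two tools are classical: the Euclidean algorithm on 1-handles, and the removal of pairs of intersection points by tubing. The latter is also used in stage 1 above. The difference is that we tube a *sphere* along the *surgery duals* of $J$. All the genus then comes from the tubes, so there is nothing left to compress.

Section 2 proves Theorem 2. Section 3 deduces Theorem 1. We assume only elementary handle theory, as in [GS, Chapters 4 and 5].

## 2. The construction

We will use one standard observation (compare [GST, Proposition 2.2]).

> $(\ast)$ If integral surgery on an $n$-component link in $S^3$ gives $\#^n(S^1\times S^2)$, then all framings and linking numbers are zero.

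Indeed, the $n\times n$ linking matrix is a presentation matrix for $H_1\cong\mathbb Z^n$, so it vanishes.

**Proof of Theorem 2.** Let $J=J_1\cup\dots\cup J_n$ be an R-link, and let $K=J_1$. Choose disjoint tubular neighborhoods $N_i=S^1\times D^2$ of the $J_i$, parametrized by the zero framing, and let $E$ be the exterior of $J$. Then
$$S^3=E\cup N_1\cup\dots\cup N_n,\qquad Y_J=E\cup V_1\cup\dots\cup V_n,$$
where $V_i=D^2\times\partial D^2$ is glued in by the identity of $S^1\times\partial D^2$. The core $c_i=\{0\}\times\partial D^2$ of $V_i$ is isotopic to a meridian of $J_i$. So $c_1,\dots,c_n$ generate $H_1(Y_J)\cong\mathbb Z^n$, and hence form a basis.

**Step 1: a sphere.** *There is an embedded oriented 2-sphere $S\subset Y_J$ with $S\cdot c_1=1$ and $S\cdot c_i=0$ for $i>1$.*

Define $\varphi\colon H_1(Y_J)\to\mathbb Z$ by $\varphi(c_1)=1$ and $\varphi(c_i)=0$ for $i>1$. Write $Y_J=\partial W$, where $W$ is a 4-ball with $n$ 1-handles. The 1-handles give a basis $x_1,\dots,x_n$ of $H_1(W)=H_1(Y_J)$, and sliding one over another replaces $x_j$ by $x_j\pm x_k$.

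Since $\varphi$ is onto, the integers $\varphi(x_j)$ have greatest common divisor 1. By the Euclidean algorithm, we can slide, reorder and reorient the 1-handles until these integers are $1,0,\dots,0$. Let $S$ be the belt sphere of the first 1-handle, suitably oriented. Then $S\cdot x_j=\varphi(x_j)$ for all $j$, so $S\cdot c_i=\varphi(c_i)$ for all $i$.

**Step 2: tubes.** Make $S$ transverse to the $c_i$. Push a finger of $S$ across each $c_i$, so that each $c_i$ has intersection points of both signs. After a further isotopy,
$$S\cap V_i=D^2\times Z_i,$$
where $Z_i\subset\partial D^2$ is a finite set of points labelled with their intersection signs. The surface $P=S\cap E$ is a sphere with holes, and we now view it in $S^3$. Its boundary consists of the longitudes $S^1\times\{z\}\subset\partial N_i$ with $z\in Z_i$. Two of these on the same torus are oppositely oriented exactly when their signs are opposite.

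Pair up points of $Z_i$ as follows. As long as unpaired points of both signs remain, choose two of opposite sign that are cyclically consecutive among the unpaired points, and join them by a straight chord in $D^2$. All remaining points lie on one side of this chord, so the chords are disjoint. By Step 1, every point is eventually paired except for a single point $z_0\in Z_1$. Because of the finger moves, there is at least one chord for each $i$.

Each chord $a$ gives an annulus $S^1\times a$ in the corresponding $N_i$. Put
$$F=P\cup\bigcup_a\,(S^1\times a),\qquad L=\bigcup_a\,\bigl(S^1\times\{\text{midpoint of }a\}\bigr).$$
By construction, $L$ is a parallel of $J$.

**Step 3: $L$ is a derivative.** The surface $F$ is embedded and connected. Each annulus joins two oppositely oriented longitudes, so the orientation of $P$ extends over $F$. The boundary of $F$ is the single longitude $S^1\times\{z_0\}$ of $K$.

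Let $g$ be the number of chords, which is the number of components of $L$. Then $P$ has $2g+1$ boundary circles, so $\chi(F)=\chi(P)=1-2g$ and $F$ has genus $g$. The complement $F-L$ is $P$ with collars added, so it is connected and planar.

Each component of $L$, and each push-off of a component from $F$, is a curve $S^1\times\{\mathrm{pt}\}$ in some $N_i$. Up to sign, the linking number of two disjoint curves of this form is an entry of the linking matrix of the zero-framed link $J$. It vanishes by $(\ast)$.

Thus $L$ is a derivative of $\partial F$. An ambient isotopy taking the longitude $\partial F$ to $K$ completes the proof. ∎

## 3. Proof of Theorem 1

It remains to translate between links and handle decompositions. The next lemma is standard. For (a), compare [GST, Propositions 2.2 and 2.3], the second of which is credited there to Hillman. For (b), compare [MZ, Lemma 3.1]. We prove all three parts.

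**Lemma 3.** *Let $B$ be a homotopy 4-ball.*

*(a) A link presents some homotopy 4-ball if and only if it is an R-link. In any such presentation the 2-handles are zero-framed.*

*(b) A knot is handle-ribbon in $B$ if and only if it is a component of a link that presents $B$.*

*(c) Suppose that $J$ presents $B$, and that a knot $C$ in the exterior of $J$ bounds an embedded disk in $Y_J$. Then $J\cup C$ presents $B$.*

*Proof.* (a) Suppose an $n$-component link $J$ presents a homotopy 4-ball. The Euler characteristic is 1, so there are $n$ 3-handles. Together with the 4-handle they form $\natural^n(S^1\times B^3)$. Hence surgery on $J$ gives $\#^n(S^1\times S^2)$, and the framings are zero by $(\ast)$.

Conversely, given an R-link $J$, attach zero-framed 2-handles to $S^3\times I$ along $J$ and cap off $Y_J$ with $\natural^n(S^1\times B^3)$. The result is simply connected, since no 1-handles were added to the collar. Turned upside down, it has one 0-handle, $n$ 1-handles and $n$ 2-handles. It therefore has the homotopy type of a simply connected 2-complex of Euler characteristic 1, and so it is contractible.

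(b) Turning the handles upside down, $J$ presents $B$ exactly when $B$ has a decomposition into one 0-handle, 1-handles and 2-handles in which the belt circles of the 2-handles form $J$. In that case each component of $J$ bounds the cocore of a 2-handle. The exterior of this cocore is the union of the other handles, so the component is handle-ribbon in $B$.

Conversely, suppose $K$ bounds a disk $D$ whose exterior is built from handles of index at most 2. The exterior is connected, so we may cancel all but one of its 0-handles. A tubular neighborhood of $D$ is a further 2-handle, with cocore $D$ and belt circle $K$. Adding it gives the required decomposition of $B$.

(c) In the level $Y_J$ between the 2-handles and the 3-handles, $C$ is an unknot. So we can insert a cancelling 2-/3-handle pair there, with the 2-handle attached along $C$ and framed by the disk. Since $C$ lies in the exterior of $J$, the new 2-handle can be attached to the collar at the same time as the old ones. ∎

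**Proof of Theorem 1.** By Lemma 3(a), it suffices to prove the second statement.

Suppose $K$ is handle-ribbon in $B$. By (b) and (a), it is a component of an R-link $J$ that presents $B$. By Theorem 2, it has a derivative $L$ that is a parallel of $J$. Build $L$ from $J$ by adding one parallel copy at a time. Each new curve is a zero-framed longitude of a component already present, so it bounds a meridian disk of that component's surgery solid torus. By (c) and induction, $L$ presents $B$.

Conversely, suppose that a derivative $L\subset F$ of $K$ presents $B$. The surface $F$ induces the zero framing on $L$. So $F$ meets the exterior of $L$ in a connected planar surface bounded by $K$ and by zero-framed longitudes of $L$. Capping these longitudes with disjoint meridian disks of the surgery solid tori gives an embedded disk in $Y_L$ bounded by $K$. By (c), $L\cup K$ presents $B$. By (b), $K$ is handle-ribbon in $B$. ∎

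## 4. Remarks

**Stable equivalence.** The proof in [MZ] also shows that the derivative can be chosen stably handleslide equivalent to any given R-link $J$ containing $K$. This follows at once from Theorem 2. Sliding each extra copy over an adjacent parallel copy turns it into a split zero-framed unknot. So a parallel of $J$ is handleslide equivalent to the split union of $J$ and an unlink.

**Scope.** Miller and Zupan also find derivatives on certain prescribed Seifert surfaces [MZ, Proposition 3.2], and they apply Theorem 1 to extend singular fibrations over handlebodies [MZ, Theorem 1.5]. We neither use nor reprove these separate results. Their deduction of the second, in [MZ, Section 4], uses only the statement of Theorem 1, so it applies unchanged.
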